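\documentclass[leqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbf{R}}

\begin{document}
\title[Stefan problem with a Caputo time fractional derivative]{On regularity of the free boundary for the one-phase Stefan problem with a Caputo time fractional derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-phase Stefan problem with a Caputo time derivative of order less than one is studied in the melting regime, in any space dimension $d$.
The melting time is shown to be semiconcave.
Outside a closed $(d-1)$-rectifiable singular set, the free boundary is $C^\infty$ in space and time and moves by a pointwise fractional Stefan law.
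For $d\ge3$ the singular set is $\mathcal{H}^{d-3}$-null at almost every time, and for $d\le3$ the free boundary is smooth at almost every time.
\end{abstract}

\maketitle

\section{Introduction}
Fix an order $\alpha\in(0,1)$, a finite time $T>0$ and an open set $D\subset\R^d$.
We study the free boundary $\partial\{u>0\}$ of those solutions of the obstacle problem
\begin{equation}\label{e:main}
\min\{\partial_t^\alpha u-\Delta u+1,\,u\}=0\quad\text{in $(0,T)\times D$},\qquad u|_{t=0}=0,
\end{equation}
which are nondecreasing in time. Nothing is prescribed on $\partial D$.
The Caputo derivative is
$$
\partial_t^\alpha u=I^{1-\alpha}\partial_tu,\qquad I^\beta v(t)=\frac1{\Gamma(\beta)}\int_0^t(t-\tau)^{\beta-1}v(\tau)\,d\tau .
$$

Problem \eqref{e:main} is the integrated form of the one-phase Stefan problem with memory,
\begin{equation}\label{e:stefan}
\partial_t^\alpha E=\Delta\theta,\qquad \theta=(E-1)^+,\qquad E|_{t=0}=E_0\ge0 .
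\end{equation}
Here $E$ is the enthalpy and $\theta$ is the temperature. If $D$ is initially filled with ice, that is, $E_0=0$ in $D$, then \eqref{e:main} is the equation for $u=I^\alpha\theta$ as long as the ice is melting. For $\alpha=1$ this is the transformation of Duvaut \cite{Duvaut}.

Fully nonlinear equations with a Caputo derivative are well posed in the viscosity sense. Giga and Namba \cite{GigaNamba} treat first order equations, and Topp and Yangari \cite{ToppYangari} and Namba \cite{Namba} treat second order ones. The definition in \cite[Section 5]{Namba} is general enough to include \eqref{e:main}. Recently del Teso, Quir\'os and Rossi \cite{TQR} have studied viscosity solutions of obstacle problems with memory, their discretization and their large time behavior. This theory provides a continuous solution. It does not tell whether the solution describes a regular interface moving with a well defined speed.

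The same question arises from the modeling side. Stefan problems with memory are discussed by Voller, Falcini and Garra \cite{VFG}, Voller \cite{Voller}, and Roscani, Bollati and Tarzia \cite{RBT}. Kubica and Ryszewska \cite{KubicaRyszewska} derive a one-dimensional sharp interface model under regularity assumptions on the front and construct a self-similar solution. We know of no regularity theory for the free boundary of \eqref{e:stefan}.

For $\alpha=1$ there is a detailed picture. Caffarelli \cite{Caf77} divides the free boundary into regular and singular points, and shows in \cite{Caf78} that the melting time is Lipschitz continuous. Kinderlehrer and Nirenberg \cite{KN} prove smoothness near regular points by a hodograph transformation. Figalli, Ros-Oton and Serra \cite{FRS24} prove that in $\R^3$ the free boundary is smooth at almost every time, by means of parabolic monotonicity formulas and high order expansions. Elliptic predecessors of this last result are \cite{Monneau} and \cite{FRS20}.

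Our aim is to establish these results for every $\alpha\in(0,1)$. Write $\{u>0\}=\{t>s(x)\}$, so that $s$ is the melting time. We prove the following.
\begin{itemize}
\item The function $s$ is locally Lipschitz continuous and semiconcave (Theorem \ref{t:semiconcave}).
\item Near every regular point, $s$ is $C^\infty$ and $\nabla s\ne0$. The normal velocity $V$ satisfies
$$
V^\alpha=\Gamma(3-\alpha)\lim_{r\searrow0}r^{\alpha-2}\,\theta(t,x+r\nu),
$$
where $\nu$ is the unit normal pointing into the liquid (Theorem \ref{t:regular}).
\item The singular points are exactly the critical points of $s$, and they lie on countably many Lipschitz hypersurfaces. If $d\ge3$, they form an $\mathcal H^{d-3}$-null set at almost every time. If $d\le3$, the free boundary is $C^\infty$ at almost every time (Theorem \ref{t:singular}).
\item The Cauchy problem has a solution of this kind for all bounded $E_0\ge0$. For star-shaped data it has no singular points, in any dimension (Theorems \ref{t:existence} and \ref{t:star}).
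\end{itemize}

Let us describe the two main ideas. The first replaces the parabolic monotonicity formulas. An average of two translates of $u$ is a supersolution of \eqref{e:main}, and advancing it slightly in time makes it lie above $u$:
$$
u(z+\xi+M|\xi|^2e_t)+u(z-\xi+M|\xi|^2e_t)\ge2u(z).
$$
Here $z=(t,x)$, $e_t=(1,0)$, and $\xi\in\R^{1+d}$ is small. This inequality implies that $s$ is semiconcave. Singular points are critical points of $s$, so $|s(x)-s(\bar x)|\le C|x-\bar x|^2$ for any two of them, and a Sard type lemma applies. The strategy of combining a dimension bound with a rate at which the ice disappears comes from \cite{Monneau}, \cite{FRS20} and \cite{FRS24}. Here the rate is obtained from the maximum principle.

The second idea replaces the hodograph transformation, which does not preserve the form of $\partial_t^\alpha$. Up to smooth functions, the first derivatives of $u$ are single layer potentials carried by the free boundary, and they vanish in the ice. This yields integral equations for the front. Unlike the heat kernel, the fundamental solution is singular along the whole time axis. However, a front with positive speed never returns to a point that it has left, so the integral equations see this singularity only on the diagonal.

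Our results concern melting, and points in the interior of the initial ice. Refreezing and waiting times on $\partial D$ are not treated. For $\alpha=1$ and $d=3$, \cite{FRS24} also shows that the singular times have dimension at most $1/2$. We do not prove this refinement, and we leave open whether almost every time is regular when $d\ge4$.

Section 2 contains the definition of a solution and its first properties. Semiconcavity is proved in Section 3. The main theorems are in Section 4, and the key lemma for smoothness is proved in Section 5. Section 6 deals with the Cauchy problem.

\section{Definition of a melting solution and its basic properties}
Set $Q=(-\infty,T)\times D$ and $L=\partial_t^\alpha-\Delta$. The symbols $\nabla$ and $\Delta$ refer to $x$. An estimate holds \emph{locally} if it holds on each set $(-\infty,T']\times K$ with $T'<T$ and $K\subset D$ compact. Constants may depend on this set and on the solution.

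We apply $\partial_t^\alpha$ to functions that vanish for all sufficiently negative $t$. It is understood as $\partial_tI^{1-\alpha}$ in the sense of distributions, with the integral starting from $-\infty$. It commutes with translations and with multiplication by functions of $x$. If $v$ is Lipschitz continuous in time, then
\begin{equation}\label{e:marchaud}
\partial_t^\alpha v(t,x)=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty\frac{v(t,x)-v(t-\tau,x)}{\tau^{1+\alpha}}\,d\tau .
\end{equation}

\begin{definition}\label{d:solution}
A function $u\in C(Q)$ is a \emph{melting solution} if it vanishes for $t\le0$, is nondecreasing in $t$, and satisfies $Lu=-\chi$ in the sense of distributions in $Q$, where $\chi$ is the indicator function of $\{u>0\}$. Its \emph{temperature} is $\theta=\partial_t^\alpha u$.
\end{definition}

We recall the fundamental solution of $L$. Let $q$ be the probability density on $(0,\infty)$ with Laplace transform $e^{-\lambda^\alpha}$, extended by zero. Then $q\in C^\infty(\R)$ and $|q^{(j)}(t)|\le C_jt^{-1-\alpha-j}$ for $t>0$; see \cite[Chapter 2]{Zolotarev}. Put $q_a(t)=a^{-1/\alpha}q(a^{-1/\alpha}t)$. Since $q$ is flat at $0$, we have
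$$
|\partial_t^jq_a(t)|\le Ct^{-1-j}(t^\alpha/a)^N\quad\text{for every $N\ge-1$.}
$$
With the heat kernel $p_a(x)=(4\pi a)^{-d/2}e^{-|x|^2/4a}$, set
$$
G(t,x)=\int_0^\infty q_a(t)p_a(x)\,da\ge0 .
$$
The Laplace--Fourier transform of $G$ is $(\lambda^\alpha+|k|^2)^{-1}$, so $LG$ is the Dirac mass. Integration in $a$ gives, for $t>0$,
\begin{equation}\label{e:G}
|\partial_t^j\nabla^mG(t,x)|\le Ct^{-1-j}|x|^{2-d-m}\Big(\frac{t^\alpha}{|x|^2}\Big)^N\quad\text{if $N\ge-1$, $d+m+2N>2$.}
\end{equation}
It also gives $\|\nabla^mG(t,\cdot)\|_{L^1}\le Ct^{\alpha(1-m/2)-1}$ for $m=0,1$. Hence $G$ and $\nabla G$ are integrable over bounded time intervals. Moreover, $G$ vanishes for $t\le0$ and is smooth in $\{x\neq0\}$. The last two facts imply:
\begin{equation}\label{e:smooth}
\begin{split}
&\text{if a compactly supported measure $\mu$ vanishes in $(-\infty,t_1)\times B$,}\\
&\text{where $B$ is open, then $G*\mu$ is smooth in $(-\infty,t_1)\times B$.}
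\end{split}
\end{equation}

\begin{lemma}\label{l:rep}
Let $v\in C(Q)$ vanish for $t\le-1$. Let $0\le\zeta\in C_c^\infty(D)$ be equal to $1$ near a compact set $K$. Then $v-G*(\zeta Lv)$ is smooth near $(-\infty,T)\times K$. If $v\ge0$ and $Lv\le0$, then for $T'<T$
$$
v\le C\|v\|_{L^1((-1,T')\times\supp\zeta)}\qu\text{on $(-\infty,T']\times K$.}
$$
\end{lemma}

\begin{proof}
We convolve the identity $L(\zeta v)=\zeta Lv-2\Div(v\nabla\zeta)+v\Delta\zeta$ with $G$. The last two terms vanish for $x$ near $K$. By \eqref{e:G}, their potentials are smooth there and bounded by the $L^1$ norm in the statement. If $Lv\le0$, then $G*(\zeta Lv)\le0$.
\end{proof}

\begin{proposition}\label{p:basic}
A melting solution $u$ is loc Lipschitz continuous, and $\nabla u$ is continuous. The temperature is nonnegative, vanishes on $\{u=0\}$, and is locally H\"older continuous with exponent $1-\alpha$. For every $t<T$,
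\begin{equation}\label{e:slice}
\Delta u(t,\cdot)=\theta(t,\cdot)+\chi(t,\cdot)=(1+\theta(t,\cdot))\chi(t,\cdot)\quad\text{in $D$.}
\end{equation}
\end{proposition}

\begin{proof}
For $h>0$ the function $v=u-u(\cdot-he_t)$ is nonnegative. It satisfies $Lv\le0$ because $\chi$ is nondecreasing in $t$. Integration in $t$ shows that its $L^1$ norm is locally at most $Ch$. By Lemma \ref{l:rep}, $v\le Ch$ locally. The same lemma gives
\begin{equation}\label{e:rep}
u=-G*(\zeta\chi)+\text{a smooth function}
\end{equation}
near $(-\infty,T)\times K$. Since $\nabla G$ is integrable, $\nabla u$ is continuous. Thus $u$ is locally Lipschitz, and \eqref{e:marchaud} yields
$$
|\theta(z)-\theta(\bar z)|\le C\int_0^\infty\min\{\tau,|z-\bar z|\}\frac{d\tau}{\tau^{1+\alpha}}\le C|z-\bar z|^{1-\alpha}.
$$
Formula \eqref{e:marchaud} and monotonicity show that $\theta\ge0$ and that $\theta=0$ on $\{u=0\}$. Equation \eqref{e:slice} holds for almost every $t$. It extends to every $t$ because $\chi$ is left continuous in $t$.
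\end{proof}

The equation in Definition \ref{d:solution} follows from an apparently weaker condition.

\begin{proposition}\label{p:equiv}
Let $u\in C(Q)$ vanish for $t\le0$ and be nondecreasing in $t$. Assume that $-1\le Lu\le0$ in $Q$ and $Lu=-1$ in $\{u>0\}$, in the sense of distributions. Then $u$ is a melting solution.
\end{proposition}

\begin{proof}
The multiplier $|k|^2/(\lambda^\alpha+|k|^2)$ is bounded on $\operatorname{Re}\lambda=1$. By Lemma \ref{l:rep} and Plancherel's theorem, $\nabla^2u\in L^2_{loc}(Q)$. Hence also $\partial_tI^{1-\alpha}u\in L^2_{loc}(Q)$. Both $u$ and $I^{1-\alpha}u$ vanish on $\{u=0\}$. Therefore $\Delta u$ and $\partial_tI^{1-\alpha}u$ vanish almost everywhere on this set, and so does $Lu$.
\end{proof}

\begin{remark}
By \eqref{e:slice}, a melting solution is a viscosity solution of \eqref{e:main} in the sense of \cite[Definition 5.1]{Namba}. Conversely, a continuous nondecreasing viscosity solution satisfies the inequalities of Proposition \ref{p:equiv} in the viscosity sense. The usual sup- and inf-convolutions turn them into distributional ones; cf. \cite[Section 4]{Namba} and \cite{GMS}. We make no use of this equivalence.
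\end{remark}

\section{Semiconcavity of the melting time}
In Sections 3--5, $u$ is a melting solution. We set
$$
s(x)=\sup\{t<T\mid u(t,x)=0\},\qquad U=\{x\in D\mid s(x)<T\},
$$
and $\Gamma_t=D\cap\partial\{u(t,\cdot)>0\}$. Then $\{u>0\}=\{t>s(x)\}$ in $Q$. Since $u$ is continuous, $s$ is upper semicontinuous and $U$ is open.

\begin{theorem}[Semiconcavity]\label{t:semiconcave}
The melting time $s$ is positive, locally Lipschitz continuous and locally semiconcave in $U$. Moreover, $\Gamma_t=\{s=t\}$ for every $t<T$.
\end{theorem}

\subsection{Semiconvexity of a solution}
We first bound the second differences of $u$ from below. The equation gives no direct control of $\partial_t^2u$. We obtain it from the nonlocal term, by comparing two consecutive dyadic scales at a maximum point. The argument is in the spirit of Ishii and Lions \cite{IshiiLions}.

\begin{proposition}\label{p:semiconvex}
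Locally, $u(z+\xi)+u(z-\xi)-2u(z)\ge-C|\xi|^2$ for all small $\xi\in\R^{1+d}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the time direction.} Fix $T'<T$, a cutoff $\eta\in C_c^\infty(D)$ with $0\le\eta\le1$, and $N\ge4/\alpha$. For $h>0$ put
$$
f_h(t,x)=2u(t-h,x)-u(t,x)-u(t-2h,x),\qquad M_h=\max_{(-\infty,T']\times D}\eta^Nf_h .
$$
Then $|f_h|\le Ch$ locally, $M_h\ge0$, and
\begin{equation}\label{e:doubling}
f_{2h}(t,x)=f_h(t,x)+2f_h(t-h,x)+f_h(t-2h,x).
\end{equation}
Suppose that $M_h>0$, and let $(t_0,x_0)$ be a maximum point. Then $u(t_0-h,x_0)>0$, so \eqref{e:slice} gives $\Delta f_h\ge\partial_t^\alpha f_h$ at time $t_0$ near $x_0$. The right-hand side is continuous, and $f_h(t_0,\cdot)-M_h\eta^{-N}$ has a local maximum at $x_0$. It follows that
$$
\partial_t^\alpha f_h(t_0,x_0)\le M_h\Delta(\eta^{-N})(x_0)\le CM_h\eta(x_0)^{-N-2}.
$$
In terms of $g(\tau)=M_h-\eta(x_0)^Nf_h(t_0-\tau,x_0)\ge0$, this reads
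$$
\int_0^\infty g(\tau)\frac{d\tau}{\tau^{1+\alpha}}\le CM_h\eta(x_0)^{-2}.
$$
By \eqref{e:doubling}, $g(\tau)+2g(\tau+h)+g(\tau+2h)\ge4M_h-M_{2h}$. Integrating over $0<\tau<h$, we find
$$
4M_h-M_{2h}\le\frac2h\int_0^{3h}g\,d\tau\le Ch^\alpha M_h\eta(x_0)^{-2}.
$$
If $\eta(x_0)^2\le h^{\alpha/2}$, then $M_h\le C\eta(x_0)^Nh\le Ch^2$. Otherwise $4(1-Ch^{\alpha/2})M_h\le M_{2h}$. Thus $m_h=M_h/h^2$ satisfies
$$
m_h\le\max\{C,\,(1-Ch^{\alpha/2})^{-1}m_{2h}\}
$$
for all $h$ below some $h_0>0$. We iterate until the step lies in $[h_0,2h_0)$. The product of the factors stays bounded, so $m_h$ is bounded. Hence $\partial_t^2u\ge-C$ locally, in the sense of distributions.

\emph{Step 2: general directions.} By Step 1, $\partial_t^2u$ is a locally finite measure. By \eqref{e:slice}, $\nabla^2u\in L^2_{loc}$. Since $\partial_t\chi$ is a nonnegative measure and $\nabla G$ is integrable, \eqref{e:rep} gives $\nabla\partial_tu\in L^1_{loc}$. So the space-time Hessian of $u$ is a locally finite measure. The function $f=2u-u(\cdot+\xi)-u(\cdot-\xi)$ therefore has $L^1$ norm locally at most $C|\xi|^2$.

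Where $f>0$ we have $u>0$, and so $Lf\le0$. Kato's inequality gives $\Delta f^+\ge1_{\{f>0\}}\Delta f$, and \eqref{e:marchaud} gives $\partial_t^\alpha f^+\le1_{\{f>0\}}\partial_t^\alpha f$. Hence $Lf^+\le0$. Lemma \ref{l:rep}, applied in a slightly smaller cylinder, shows that $f^+\le C|\xi|^2$ locally.
\end{proof}

\subsection{Comparison with translates}
The following lemma adapts a device of Caffarelli; see \cite{Caf78} and \cite[Chapter 4]{PSU}. Fix $T'<T$ and $x_0\in D$, and write $Q_r=(-\infty,T']\times\overline{B(x_0,r)}$.

\begin{lemma}\label{l:trick}
Let $Q_{2r}\subset Q$ and $v=\sum_{i=1}^na_i\,(u(\cdot+\xi_i)-u)$, where $a_i\ge0$ and $Q_{2r}+\xi_i\subset Q$. If $v\ge u-r^2/(4d)$ on $Q_{2r}$, then $v\ge u$ on $Q_r$.
\end{lemma}

\begin{proof}
We have $v\ge0$ on $\{u=0\}$. By \eqref{e:slice}, $\Delta v\le\partial_t^\alpha v$ on every time slice of $\{u>0\}$. Suppose that $v<u$ at $(t_1,x_1)\in Q_r$, and consider
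$$
\Psi=v-u+\frac{|x-x_1|^2}{4d}\quad\text{on $(-\infty,T']\times\overline{B(x_1,r)}$.}
$$
It is nonnegative on the lateral boundary and on $\{u=0\}$. So it attains a negative minimum at a point $(t_2,x_2)$ with $|x_2-x_1|<r$ and $u(t_2,x_2)>0$. By \eqref{e:marchaud}, $\partial_t^\alpha(v-u)\le0$ at this point. Near $x_2$ we then have
$$
\Delta\Psi(t_2,\cdot)\le\partial_t^\alpha(v-u)(t_2,\cdot)-1+\tfrac12\le-\tfrac14,
$$
which is impossible at a minimum.
\end{proof}

\begin{lemma}\label{l:positive}
For every compact set $K\subset\{u>0\}$ there is $\kappa>0$ such that $u(z+he_t)-u(z)\ge\kappa h$ for all $z\in K$ and all small $h>0$.
\end{lemma}

\begin{proof}
Take $\phi\in C_c^\infty(\{u>0\})$ with $0\le\phi\le1$ and $\phi=1$ on $K$. Let $\varepsilon=\min_{\supp\phi}u$. Set $w=h^{-1}(u(\cdot+he_t)-u)\ge0$ and $\Psi=w-\kappa\phi$. If $\Psi$ is negative somewhere, then it attains its minimum at some $(t_1,x_1)\in\supp\phi$. Since $Lw=0$ in $\{u>0\}$, we have at this point
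$$
\partial_t^\alpha\Psi=\Delta\Psi-\kappa L\phi\ge-C\kappa .
$$
On the other hand, $\int_{-h}^{t_1}w(t,x_1)\,dt\ge u(t_1,x_1)\ge\varepsilon$, and $\Psi(t,x_1)-\Psi(t_1,x_1)\ge\Psi(t,x_1)^+$ for $t<t_1$. Thus \eqref{e:marchaud} gives
$$
\partial_t^\alpha\Psi(t_1,x_1)\le-c\int_{-h}^{t_1}\Psi(t,x_1)^+dt\le-c\,(\varepsilon-\kappa T),
$$
with $c>0$ depending only on $\alpha$ and $T$. These inequalities are incompatible for small $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:semiconcave}]
Fix $Q_{2r}\subset Q$. For $M>0$ and small nonzero $y\in\R^d$, $\xi\in\R^{1+d}$, put
\begin{align*}
v_1(t,x)&=|y|^{-1}\big(u(t+M|y|,x+y)-u(t,x)\big),\\
v_2(z)&=|\xi|^{-2}\big(u(z+\xi+M|\xi|^2e_t)+u(z-\xi+M|\xi|^2e_t)-2u(z)\big).
\end{align*}
By monotonicity and Propositions \ref{p:basic} and \ref{p:semiconvex}, $v_i\ge-C_0$ on $Q_{2r}$, with $C_0>0$ independent of $M$. Let $\varepsilon=r^2/(8d)$ and $\delta=\varepsilon/C_0$. On $Q_{2r}\cap\{u\le\varepsilon\}$ we have $\delta v_i\ge u-2\varepsilon$. The set $Q_{2r}\cap\{u\ge\varepsilon\}$ is compact. Lemma \ref{l:positive}, applied to a compact neighborhood of it, gives $\delta v_i\ge-\varepsilon+\delta\kappa M$ there when $y$ and $\xi$ are small. We fix $M$ so large that this exceeds $\max_{Q_{2r}}u$. Then Lemma \ref{l:trick} yields
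\begin{equation}\label{e:v12}
v_1\ge0\quad\text{and}\quad v_2\ge0\quad\text{on $Q_r$.}
\end{equation}

Let $x_0\in U$ and choose $T'\in(s(x_0),T)$. For $x$ near $x_0$, we apply \eqref{e:v12} at $(t,x)$ and let $t\searrow s(x)$. The first inequality gives $s(x+y)\le s(x)+M|y|$, so $s$ is locally Lipschitz. In the second we take $\xi=(k,y)$ with $k=\frac12(s(x+y)-s(x-y))$. One of the two translated points must lie in $\{u>0\}$. Therefore
$$
s(x+y)\le s(x)+k+M|\xi|^2\quad\text{or}\quad s(x-y)\le s(x)-k+M|\xi|^2 .
$$
Each alternative says that $s(x+y)+s(x-y)-2s(x)\le2M|\xi|^2$. Since $|\xi|\le C|y|$, the function $s$ is locally semiconcave.

The inequality $v_1\ge0$, with $T'=t$, also shows that $s\le t$ on $\Gamma_t$. Hence $\Gamma_t\subset\{s=t\}$. Conversely, let $x_0\in U$ and $t>s(x_0)$. The function $u(t,x)-|x-x_0|^2/(2d)$ is subharmonic in $\{u(t,\cdot)>0\}$ and positive at $x_0$. So the maximum of $u(t,\cdot)$ over $\overline{B(x_0,r)}$ is at least $r^2/(2d)$ for every small $r$. Letting $t\searrow s(x_0)$, we obtain $x_0\in\Gamma_{s(x_0)}$. In particular $s(x_0)>0$.
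\end{proof}

\section{Regularity of the free boundary}
By Proposition \ref{p:basic}, each $u(t,\cdot)$ solves an elliptic obstacle problem with a H\"older continuous right-hand side. We use the following known facts. They are due to Caffarelli \cite{Caf77}, \cite{Caf98}. For H\"older right-hand sides see Blank \cite{Blank}, Monneau \cite{Monneau}, and Focardi, Gelli and Spadaro \cite{FGS}.

\begin{proposition}\label{p:elliptic}
Let $v\ge0$ solve $\Delta v=f1_{\{v>0\}}$ in $B(0,1)$, where $f\in C^{0,\kappa}$, $\kappa\in(0,1)$, $f\ge1$, $f(0)=1$ and $0\in\partial\{v>0\}$.
\begin{itemize}
\item[(i)] As $r\searrow0$, $r^{-2}v(rx)$ converges in $C^1_{loc}(\R^d)$. The limit is either $\frac12((x\cdot\nu)^+)^2$ with $|\nu|=1$, or $\frac12Ax\cdot x$ with $A\ge0$ and $\operatorname{tr}A=1$.
\item[(ii)] Suppose that $\{v>0\}$ is the subgraph of a function with Lipschitz constant at most $1$. Then this function is $C^{1,\beta}$ near $0$. The exponent $\beta>0$, the neighborhood and the norm depend only on $d$, $\kappa$ and bounds for $\|f\|_{C^{0,\kappa}}$ and $\|v\|_{L^\infty}$.
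\end{itemize}
Moreover, every nonnegative solution of $\Delta v=1_{\{v>0\}}$ in $\R^d$ is convex.
\end{proposition}

We call $x_0\in U$ \emph{regular} if the first alternative in (i) holds for $u(s(x_0),\cdot)$ at $x_0$, and \emph{singular} otherwise. Let $\Sigma$ be the set of singular points. At such a point the set $\{u(s(x_0),\cdot)=0\}$ has density zero.

\subsection{Regular points}
\begin{theorem}[Smoothness and the Stefan law]\label{t:regular}
The set $U\setminus\Sigma$ is open. In this set $s$ is $C^\infty$ and $\nabla s\ne0$. If $x_0\in U\setminus\Sigma$, $V=1/|\nabla s(x_0)|$ and $\nu=-V\nabla s(x_0)$, then
\begin{equation}\label{e:law}
\lim_{r\searrow0}\frac{\theta(s(x_0),x_0+r\nu)}{r^{2-\alpha}}=\frac{V^\alpha}{\Gamma(3-\alpha)} .
\end{equation}
\end{theorem}

We fix a regular point $x_0$, put $t_0=s(x_0)$, and let $\nu$ be the direction given by Proposition \ref{p:elliptic} (i). Because of the memory, we need to control the blow-ups at all earlier times as well.

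\begin{lemma}\label{l:blowup}
Let $r_j\searrow0$ and $t_j\le t_0$. Along a subsequence, $r_j^{-2}u(t_j,x_0+r_jx)$ converges in $C^1_{loc}(\R^d)$ to $\frac12((x\cdot\nu-a)^+)^2$ for some $a\in[0,\infty]$.
\end{lemma}

\begin{proof}
These functions lie between $0$ and $r_j^{-2}u(t_0,x_0+r_jx)$, and $\theta(t_j,x_0)=0$. By \eqref{e:slice}, a subsequence converges in $C^1_{loc}$ to a solution of $\Delta v=1_{\{v>0\}}$ in $\R^d$ with $0\le v\le\frac12((x\cdot\nu)^+)^2$. This solution is convex and bounded on every hyperplane orthogonal to $\nu$. So it depends only on $x\cdot\nu$, and the claim follows.
\end{proof}

We rotate the coordinates so that $\nu=-e_d$. We write $x=(x',x_d)$ and $y=(t,x')\in\R^d$, and denote the gradient in $x'$ by $\nabla'$.

\begin{lemma}\label{l:graph}
There are an open ball $B'$ centered at $(t_0,x_0')$, an open interval $J\ni x_{0,d}$, and a function $\gamma:B'\to J$ such that
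$$
\{u>0\}\cap(B'\times J)=\{(y,x_d)\in B'\times J\mid x_d<\gamma(y)\}.
$$
The function $\gamma$ is Lipschitz continuous, and for some $c_0,\beta\in(0,1)$,
\begin{equation}\label{e:graph}
\partial_t\gamma\ge c_0,\qquad|\nabla'\gamma|\le1,\qquad\nabla'\gamma\in C^{0,\beta}(B').
\end{equation}
Moreover, $\partial_tu(t,x)\le C|\nabla u(t,x)|$ for every $x$ near $x_0$ and almost every $t<t_0$.
\end{lemma}

\begin{proof}
Let $e$ be any unit vector with $e\cdot\nu\ge1/2$. Every limit $v$ in Lemma \ref{l:blowup} satisfies $4\partial_ev\ge v$ for $|x|\le2$. By compactness we can fix a small $r>0$ such that, for all these $e$,
$$
4r\,\partial_eu-u\ge-\frac{r^2}{16d}\quad\text{on $(-\infty,t_0]\times\overline{B(x_0,2r)}$.}
$$
Recall that $\nabla u$ is continuous and $u$ is Lipschitz in time. Hence there are $T'>t_0$ and $\delta>0$ such that, for all small $h>0$, the function
$$
v(t,x)=\frac{4r}h\big(u(t-\delta h,x+he)-u(t,x)\big)
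$$
satisfies $v\ge u-r^2/(4d)$ on $Q_{2r}$. Lemma \ref{l:trick} gives $v\ge0$ on $Q_r$. This implies $\delta\,\partial_tu\le\partial_eu$ there, and $s(x+he)\le s(x)-\delta h$ for $x$ near $x_0$.

Consequently $\delta\le\partial_ds\le C$ and $|\nabla's|\le\partial_ds$ almost everywhere near $x_0$. We can therefore solve $t=s(x',x_d)$ for $x_d=\gamma(t,x')$. The function $\gamma$ is Lipschitz and has the first two properties in \eqref{e:graph}. By Proposition \ref{p:elliptic} (ii), after shrinking $B'$, the functions $\gamma(t,\cdot)$ are bounded in $C^{1,\beta_1}$ uniformly in $t$, for some $\beta_1>0$. Interpolation with the Lipschitz bound in $t$ gives the third property with $\beta=\beta_1/(1+\beta_1)$.
\end{proof}

The following key lemma is proved in the next section.

\begin{lemma}\label{l:key}
The function $\gamma$ of Lemma \ref{l:graph} belongs to $C^\infty(B')$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:regular}]
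By Lemmas \ref{l:graph} and \ref{l:key} and the implicit function theorem, $s$ is smooth near $x_0$ with $\nabla s\ne0$. All nearby points are regular, since the ice has density $1/2$ at them. Also, the blow-up direction $\nu$ equals $-\nabla s(x_0)/|\nabla s(x_0)|$.

To prove \eqref{e:law}, set $u_r(\tau)=r^{-2}u(t_0+r\tau,x_0+r\nu)$ for $\tau\le0$. Then
$$
\theta(t_0,x_0+r\nu)=r^{2-\alpha}\partial_\tau^\alpha u_r(0).
$$
For fixed $\tau$, the sets $\{x\mid u(t_0+r\tau,x_0+rx)>0\}$ converge locally to $\{x\cdot\nu>-V\tau\}$. Hence $a=-V\tau$ in Lemma \ref{l:blowup}, and $u_r(\tau)\to\frac12((1+V\tau)^+)^2$. The same lemma shows that $u\le Cr^2$ and $|\nabla u|\le Cr$ at $(t,x_0+r\nu)$, uniformly in $t\le t_0$. By the last assertion of Lemma \ref{l:graph}, the $u_r$ are then uniformly bounded and uniformly Lipschitz. Dominated convergence in \eqref{e:marchaud} shows that $\partial_\tau^\alpha u_r(0)$ tends to the Caputo derivative of the limit at $\tau=0$. This derivative equals $V^2(1/V)^{2-\alpha}/\Gamma(3-\alpha)$.
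\end{proof}

\subsection{Singular points}
\begin{theorem}[Size of the singular set]\label{t:singular}
The following hold.
\begin{itemize}
\item[(i)] A point $x_0\in U$ is singular if and only if $s(x)\le s(x_0)+C|x-x_0|^2$ near $x_0$ for some $C$.
\item[(ii)] The set $\Sigma$ is closed in $U$ and is contained in countably many Lipschitz hypersurfaces.
\item[(iii)] If $d\ge3$, then $\mathcal H^{d-3}(\Sigma\cap\Gamma_t)=0$ for almost every $t\in(0,T)$.
\item[(iv)] If $d=2$, then $\mathcal H^{1/2}(s(\Sigma))=0$. If $d=1$, each component of $U$ contains at most one singular point.
\end{itemize}
In particular, if $d\le3$, then for almost every $t$ the free boundary is a $C^\infty$ hypersurface of $\R^{1+d}$ near every point of $\{t\}\times\Gamma_t$, and \eqref{e:law} holds on all of $\Gamma_t$.
\end{theorem}

We need a Sard type lemma. The density point argument in its proof is classical; cf. \cite{Bates}.

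\begin{lemma}\label{l:sard}
Let $X\subset\R^m$ be bounded, and let $f:X\to\R$ satisfy $|f(a)-f(b)|\le C|a-b|^2$. If $m\ge2$, then $\mathcal H^{m-2}(f^{-1}(t))=0$ for almost every $t$. If $m=1$, then $\mathcal H^{1/2}(f(X))=0$.
\end{lemma}

\begin{proof}
Extending $f$ by continuity, we may assume that $X$ is compact. Let $a$ be a density point of $X$ and $k\in\mathbf N$. If $b\in X$ is close enough to $a$, then there are points $a=a_0,a_1,\dots,a_k=b$ of $X$ with $|a_i-a_{i-1}|\le3|b-a|/k$. So $|f(b)-f(a)|\le9C|b-a|^2/k$. This proves that $f(b)-f(a)=o(|b-a|^2)$.

Given $\varepsilon\in(0,1)$, we cover $X$ by countably many balls $B_i$ of radii $r_i<\varepsilon$, such that $f(X\cap B_i)$ lies in an interval $J_i$ of length $\omega_ir_i^2$. For the density points, Vitali's lemma gives balls with $\omega_i=\varepsilon$ and $\sum r_i^m\le C$. The remaining points form a null set, which we cover by balls with $\omega_i\le C$ and $\sum r_i^m\le\varepsilon$.

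If $m=1$, then $\sum|J_i|^{1/2}\le C\varepsilon^{1/2}$, as required. If $m\ge2$, then $\Phi_\varepsilon=\sum r_i^{m-2}1_{J_i}$ has integral at most $C\varepsilon$. Along any sequence $\varepsilon\to0$ we have $\mathcal H^{m-2}(f^{-1}(t))\le C\liminf\Phi_\varepsilon(t)$. Fatou's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:singular}]
Let $x_0\in\Sigma$, with blow-up $\frac12Ax\cdot x$. If $Ay\cdot y>0$, then $u(s(x_0),x_0+ry)>0$ for small $r>0$. This means that $s(x_0+ry)<s(x_0)$. Such $y$ are dense and $s$ is Lipschitz, so all one-sided directional derivatives of $s$ at $x_0$ are nonpositive. If $s-C|\cdot|^2$ is concave in a ball $B\ni x_0$, it follows that
\begin{equation}\label{e:clean}
s(x)\le s(x_0)+C|x-x_0|^2\quad\text{for all $x\in B$.}
\end{equation}
At regular points this inequality fails because $\nabla s\ne0$. This proves (i). Closedness of $\Sigma$ is part of Theorem \ref{t:regular}.

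For $e$ in a countable dense set of unit vectors and $j\ge2$, let
$$
\mathcal C_{e,j}=\{y\mid0<|y|<1/j,\ |y\cdot e|\ge(1-1/j)|y|\}.
$$
Let $\Sigma_{e,j}$ be the set of $x\in\Sigma$ such that $x+y\in U$ and $s(x+y)<s(x)$ for all $y\in\mathcal C_{e,j}$. Choosing $e$ with $Ae\cdot e>0$, we see that every singular point belongs to some $\Sigma_{e,j}$. If $x_1,x_2\in\Sigma_{e,j}$, then $x_2-x_1\notin\mathcal C_{e,j}$, since otherwise $s(x_2)<s(x_1)<s(x_2)$. Hence the part of $\Sigma_{e,j}$ in any ball of diameter less than $1/j$ is the graph of a Lipschitz function over a subset of $e^\perp$. This proves (ii).

We may take these balls so small that $s$ is semiconcave in each of them. Then \eqref{e:clean} gives $|s(x_1)-s(x_2)|\le C|x_1-x_2|^2$ on each of the countably many graphs. Lemma \ref{l:sard} with $m=d-1$ proves (iii) and the case $d=2$ of (iv).

If $d=1$, singular points are strict local maximum points of $s$. Between two of them in the same component, $s$ would have a local minimum at some $x$. This contradicts $x\in\Gamma_{s(x)}$.
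\end{proof}

\section{Proof of Lemma \ref{l:key}}
Adding variables on which $u$ does not depend, we may assume that $d\ge5$. Then \eqref{e:G} holds with $N=\pm1$ for all $m\ge0$.

Fix $y_0\in B'$ and $\rho<1/4$ with $B(y_0,4\rho)\subset B'$. Put $B_0=B(y_0,\rho)$, and choose $\omega\in C_c^\infty(B_0)$ equal to $1$ near $y_0$. We write $\partial_0=\partial_t$ and
$$
Z(y)=(y,\gamma(y)),\qquad n(y)=(-\nabla'\gamma(y),1),\qquad[f]=f(y)-f(y-w).
$$
Here $w=(\tau,w')\in\R\times\R^{d-1}$ is the variable of integration, and $|w|<2\rho$. For $b\in\R$, $G(w,b)$ denotes the value of $G$ at time $\tau$ and position $(w',b)$. It vanishes unless $\tau>0$, so all integrals in $w$ are taken over $\tau>0$. Set
$$
P(w)=\tau^{-1}|w|^{2-d}\min\{|w|^2\tau^{-\alpha},\,\tau^\alpha|w|^{-2}\}.
$$
Integrating first in $\tau$, we obtain for $r\le1$
\begin{equation}\label{e:shell}
\int_{r/2<|w|<r}P\,dw\le Cr,\qquad\int_{r/2<|w|<r}\tau P\,dw\le Cr^{4-\alpha}.
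\end{equation}
In particular $|w|^{\kappa-1}P$ is integrable near $0$ for every $\kappa>0$.

The positive speed of the front enters as follows. By \eqref{e:graph}, $[\gamma]\ge c_0\tau-|w'|$. If $b\ge c_0\tau-|w'|$, then $|(w',b)|\ge c|w|$. Thus \eqref{e:G} gives
\begin{equation}\label{e:P}
|\nabla^mG(w,b)|\le C_m|w|^{-m}P(w)\quad\text{whenever $b\ge c_0\tau-|w'|$.}
\end{equation}
This applies to $b=\lambda+[\gamma]$ with $\lambda\ge0$, and to convex combinations of the values of $[\gamma]$ at different points $y$.

For a bounded function $\psi$ supported in $B_0$, we define
\begin{align*}
S\psi(z)&=\int G(z-Z(\bar y))\psi(\bar y)\,d\bar y,\\
\mathcal K\psi(y)&=\int n(y)\cdot\nabla G(Z(y)-Z(\bar y))\psi(\bar y)\,d\bar y .
\end{align*}
The next proposition is a jump relation on a moving boundary. For fixed boundaries, compare Kemppainen \cite{Kemppainen}.

\begin{proposition}\label{p:jump}
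There is $\delta_0\in(0,\beta]$, depending only on $d$, $\alpha$ and $\beta$, such that $\|\mathcal K\psi\|_{C^{0,\delta_0}(B_0)}\le C\|\psi\|_{L^\infty}$. Moreover, as $\lambda\searrow0$,
\begin{equation}\label{e:jump}
n(y)\cdot\nabla S\psi(y,\gamma(y)+\lambda)\to-\tfrac12\psi(y)+\mathcal K\psi(y)\quad\text{in $L^1(B_0)$.}
\end{equation}
\end{proposition}

\begin{proof}
We have $\nabla G(t,x)=-xG_1(t,x)$, where $G_1=\int_0^\infty q_a(t)p_a(x)\,da/(2a)$. The function $G_1$ is nonnegative and nonincreasing in $|x|$, and
\begin{equation}\label{e:G1}
G_1(\lambda^{2/\alpha}t,\lambda x)=\lambda^{-d-2/\alpha}G_1(t,x),\qquad\int_0^\infty G_1(t,x)\,dt=\frac1{|S^{d-1}||x|^d}.
\end{equation}
The second identity holds because $\int_0^\infty G\,dt$ is the Newtonian kernel. For $\lambda\ge0$,
$$
n(y)\cdot\nabla G(w,\lambda+[\gamma])=-(\lambda+\ell)\,G_1(w,\lambda+[\gamma]),\qquad\ell=[\gamma]-\nabla'\gamma(y)\cdot w' .
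$$
By \eqref{e:graph}, $|\ell|\le C(\tau+|w|^{1+\beta})$. By \eqref{e:P}, $|\ell|G_1$ is bounded by
$$
C(\tau+|w|^{1+\beta})|w|^{-2}P(w),
$$
uniformly in $\lambda$. By \eqref{e:shell}, the integral of this majorant over $|w|<r$ is at most $Cr^\beta$. Hence $\mathcal K\psi$ is bounded, and the part of \eqref{e:jump} containing $\ell$ converges to $\mathcal K\psi$.

In the remaining part we replace $w$ by $w_\lambda=(\lambda^{2/\alpha}\tau,\lambda w')$. By \eqref{e:G1}, it becomes
$$
-\int_{|w_\lambda|<2\rho}G_1\Big(\tau,w',1+\frac{\gamma(y)-\gamma(y-w_\lambda)}\lambda\Big)\psi(y-w_\lambda)\,d\tau\,dw' .
$$
The last argument of $G_1$ is at least $1-|w'|$ and tends to $1+\nabla'\gamma(y)\cdot w'$. So the spatial argument has length at least $c(1+|w'|)$, and \eqref{e:G1} provides an integrable majorant. Since translations are continuous in $L^1$, the limit in $L^1(B_0)$ is
$$
-\frac{\psi(y)}{|S^{d-1}|}\int_{\R^{d-1}}\frac{dw'}{|(w',1+\nabla'\gamma(y)\cdot w')|^d}=-\frac12\psi(y).
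$$
Indeed, the integral is the solid angle subtended by a hyperplane. This proves \eqref{e:jump}.

It remains to prove the H\"older bound. Let $\eta=|y_1-y_2|$ be small and $r\ge2\eta$. The points with $|\bar y-y_1|<r$ contribute at most $Cr^\beta\|\psi\|_{L^\infty}$ to $\mathcal K\psi(y_1)-\mathcal K\psi(y_2)$. For any other $\bar y$, let $y$ run over the segment from $y_1$ to $y_2$. Either the time component of $Z(y)-Z(\bar y)$ is negative, or its spatial component has length at least $cr$. By \eqref{e:G}, $\nabla G(Z(y)-Z(\bar y))$ and its Lipschitz constant along the segment are bounded by $Cr^{-N_0}$, for some $N_0=N_0(d,\alpha)\ge1$. Since $n\in C^{0,\beta}$, these points contribute at most $C\eta^\beta r^{-N_0}\|\psi\|_{L^\infty}$. We choose $r=\eta^{\beta/(2N_0)}$.
\end{proof}

\begin{proposition}\label{p:layer}
There are functions $f_0,\dots,f_d$, smooth in a full neighborhood of $Z(y_0)$, such that in the part $\{x_d>\gamma(y)\}$ of this neighborhood
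$$
S\omega=f_d\quad\text{and}\quad S(\omega\,\partial_j\gamma)=f_j\quad(j=0,\dots,d-1).
$$
\end{proposition}

\begin{proof}
Write $Z(y_0)=(t_1,x_1)$, and set $\tilde\chi(y,x_d)=\omega(y)1_{\{\inf J<x_d<\gamma(y)\}}$. Choose $\tau_1>0$ and a ball $B\ni x_1$ with $\overline B\subset\R^{d-1}\times J$ such that $\omega(t,x')=1$ for $|t-t_1|<\tau_1$ and $x\in B$. Since $s$ is continuous and $s(x_1)=t_1$, we may shrink $B$ so that $u=0$ on $(-\infty,t_1-\tau_1/2]\times B$. Then $\tilde\chi$ vanishes on this set too.

It follows that in $W=(-\infty,t_1+\tau_1)\times B$ we have
$$
\tilde\chi=\chi,\qquad\partial_d\tilde\chi=-Z_\#(\omega\,dy),\qquad\partial_j\tilde\chi=Z_\#(\omega\,\partial_j\gamma\,dy)\quad(j<d),
$$
where $Z_\#$ denotes the push-forward. By \eqref{e:rep} and \eqref{e:smooth}, the functions
$$
u+G*\tilde\chi,\qquad\partial_d(G*\tilde\chi)+S\omega,\qquad\partial_j(G*\tilde\chi)-S(\omega\,\partial_j\gamma)
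$$
are smooth in $W$. Hence $S\omega-\partial_du$ and $S(\omega\,\partial_j\gamma)+\partial_ju$ are smooth in $W$. We call them $f_d$ and $f_j$, and recall that $u=0$ where $x_d>\gamma(y)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:key}]
All statements below are for $y$ in a small neighborhood of $y_0$.

\emph{Step 1: H\"older continuity of the speed.} Propositions \ref{p:jump} and \ref{p:layer} give, almost everywhere,
\begin{align}
n\cdot\nabla f_d(Z)&=-\tfrac12+\mathcal K\omega,\label{e:one}\\
n\cdot\nabla f_0(Z)&=-\tfrac12\partial_t\gamma+\mathcal K(\omega\,\partial_t\gamma).\notag
\end{align}
By continuity, \eqref{e:one} holds at every point. The second identity shows that $\partial_t\gamma\in C^{0,\delta_0}$ near $y_0$. Since $y_0$ is arbitrary, $\gamma\in C^{1,\delta_0}_{loc}(B')$.

\emph{Step 2: an equation for the derivatives.} We evaluate $\partial_j\gamma(y)\nabla S\omega-\nabla S(\omega\,\partial_j\gamma)$ at $(y,\gamma(y)+\lambda)$ and let $\lambda\searrow0$. By Step 1 and \eqref{e:P}, the integrand is dominated by $C|w|^{\delta_0-1}P$. We obtain the vector identity
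\begin{equation}\label{e:integral}
\int\nabla G(w,[\gamma])\,[\partial_j\gamma]\,\omega(y-w)\,dw=\partial_j\gamma(y)\nabla f_d(Z(y))-\nabla f_j(Z(y)).
\end{equation}

\emph{Step 3: error terms.} Let $\sigma\in(0,1)$. We call an integrand \emph{negligible} if it has the form
$$
\Phi(y,w)=\partial_d^p\nabla G(w,[\tilde\gamma])\,[g_0][g_1]\cdots[g_p]\,\tilde\omega(y-w),\qquad p\ge0,
$$
or is an average of such expressions. Here $\tilde\gamma$ is a convex combination of $\gamma$ and a small translate of it, $g_0$ is bounded in $C^{0,\sigma}$, and $g_1,\dots,g_p,\tilde\omega$ are bounded in the Lipschitz norm, with $\supp\tilde\omega\subset B_0$.

By \eqref{e:P}, $|\Phi|\le C|w|^{\sigma-1}P$. Suppose that $y$ moves by a distance $\eta$. Then $[g_0]$ changes by at most $C\eta^\sigma$, and $\tilde\omega$ by at most $C\eta$. Each of $[\tilde\gamma],[g_1],\dots,[g_p]$ changes by at most $C\min\{\eta,|w|\}\le C\eta^\sigma|w|^{1-\sigma}$. So $\Phi$ changes by at most $C\eta^\sigma|w|^{-1}P$. The geometric mean of the two bounds is $C\eta^{\sigma/2}|w|^{\sigma/2-1}P$, which is integrable in $w$. Therefore the integral of a negligible integrand is bounded in $C^{0,\sigma/2}$.

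\emph{Step 4: gain of regularity.} We iterate difference quotients, as in \cite[Section 5.3]{CC}. Assume that $\gamma\in C^{m,\sigma}_{loc}(B')$ with $m\ge1$ and $\sigma\in(0,1)$. Let $\partial^{m-1}$ be any derivative in $y$ of order $m-1$, and put $g=\partial^{m-1}\partial_j\gamma$. For small $h\in\R^d\setminus\{0\}$ set
$$
D_hf=|h|^{-\sigma}(f(\cdot+h)-f),\qquad\psi=D_hg .
$$
The function $\psi$ is bounded uniformly in $h$. If $f\in C^{1,\sigma}$, then $D_hf$ is Lipschitz uniformly in $h$.

We apply $\partial^{m-1}$ to \eqref{e:integral}. The integrand on the left becomes
$$
\nabla G(w,[\gamma])\,[g]\,\omega(y-w)
$$
plus finitely many terms
$$
\partial_d^p\nabla G(w,[\gamma])\,[g_0]\cdots[g_p]\,\partial^b\omega(y-w).
$$
In these terms each $g_i$ is a derivative of $\gamma$ of order between $1$ and $m-1$, so $g_i\in C^{1,\sigma}$. Differentiation under the integral sign is justified by the majorant $C|w|^{\sigma-1}P$.

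Next we apply $D_h$, using the discrete product rule and the formula
$$
D_h\{\partial_d^p\nabla G(w,[\gamma])\}=[D_h\gamma]\int_0^1\partial_d^{p+1}\nabla G\big(w,[(1-\kappa)\gamma+\kappa\gamma(\cdot+h)]\big)\,d\kappa .
$$
When $D_h$ falls on $[g]$, we get $\nabla G(w,[\gamma])[\psi]\omega(y-w)$. In every other term, $D_h$ falls on a function of class $C^{1,\sigma}$, so that term is negligible uniformly in $h$.

On the right of \eqref{e:integral}, $\partial^{m-1}$ produces $g\,\nabla f_d(Z)$ plus a function of class $C^{1,\sigma}$. Also $\nabla f_d(Z)\in C^{1,\sigma}$. Altogether,
$$
\int\nabla G(w,[\gamma])\,[\psi]\,\omega(y-w)\,dw=\psi(y)\nabla f_d(Z(y))+R_h(y),
$$
where $R_h$ is bounded in $C^{0,\sigma/2}$ uniformly in $h$. We take the inner product with $n(y)$. The resulting kernel is integrable, and the left-hand side equals $\psi\,\mathcal K\omega-\mathcal K(\omega\psi)$. By \eqref{e:one},
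$$
\tfrac12\psi=\mathcal K(\omega\psi)+n\cdot R_h .
$$
Proposition \ref{p:jump} now bounds $\psi$ in $C^{0,\delta}$ uniformly in $h$, with $\delta=\min\{\delta_0,\sigma/2\}$. In particular,
$$
|g(y+2h)-2g(y+h)+g(y)|\le C|h|^{\sigma+\delta}.
$$
If $\sigma+\delta=1$, we decrease $\delta$ slightly. The characterization of H\"older spaces by second differences \cite[Chapter V, Section 4]{Stein} then gives $\gamma\in C^{m,\sigma+\delta}_{loc}(B')$ if $\sigma+\delta<1$, and $\gamma\in C^{m+1,\sigma+\delta-1}_{loc}(B')$ if $\sigma+\delta>1$. The second case is reached after finitely many repetitions. Induction on $m$, starting from Step 1, completes the proof.
\end{proof}

\section{Existence and global regularity for the Cauchy problem}
We finally show that the preceding results apply to \eqref{e:stefan} in $\R^d$. Let $0\le E_0\in L^\infty(\R^d)$. We look for $u\in C(\R^{1+d})$, nonnegative, zero for $t\le0$ and bounded on bounded time intervals, such that
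\begin{equation}\label{e:cauchy}
Lu=(E_0-\bar\chi)1_{\{t>0\}},\qquad0\le\bar\chi\le1,\qquad\bar\chi=1\ \text{on $\{u>0\}$},
\end{equation}
for some measurable function $\bar\chi$, the liquid fraction.

\begin{theorem}[Unique existence]\label{t:existence}
Problem \eqref{e:cauchy} has a unique solution $u$. It is nondecreasing in $t$ and in $E_0$. For every $T$ it is a melting solution with $D=\R^d\setminus\supp E_0$. The functions $\theta=\partial_t^\alpha u$ and $E=\theta+\bar\chi$ solve \eqref{e:stefan} in the integrated form $E-E_0=\Delta I^\alpha\theta$.
\end{theorem}

\begin{proof}
Every solution is the convolution of $G$ with a bounded function, so it is uniformly continuous for $t\le T$. Let $u$ and $\tilde u$ be solutions with data $E_0\le\tilde E_0$. Then $L(u-\tilde u)\le0$ in $\{u>\tilde u\}$. Suppose that $u-\tilde u>2\delta>0$ somewhere in $\{t<T\}$. Let $v$ be a mollification of $u-\tilde u$ by a kernel supported in $\{t>0\}$ and close to the origin. Then $v>2\delta$ somewhere in $\{t<T\}$, and $Lv\le0$ on $\{v\ge\delta,\ t\le T\}$. For small $\varepsilon>0$, the function $v-\varepsilon(1+|x|^2)^{1/2}$ attains its maximum over $\{t\le T\}$ at a point where $v\ge\delta$. At this point $\Delta v\le d\varepsilon$, while \eqref{e:marchaud} gives $\partial_t^\alpha v\ge\delta T^{-\alpha}/\Gamma(1-\alpha)$. This is a contradiction for small $\varepsilon$; the mechanism is the one used in \cite[Section 3]{Namba}. Hence $u\le\tilde u$, which includes uniqueness.

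For existence, let $\lambda>0$. The fundamental solution of $L+\lambda$ is $G_\lambda=\int_0^\infty e^{-\lambda a}q_ap_a\,da\ge0$, and $\lambda\iint_{\{t<T\}}G_\lambda<1$ for every $T$. So the map
$$
v\mapsto G_\lambda*\big((\lambda v-1)^++E_01_{\{t>0\}}\big)
$$
is a contraction on the bounded functions on $\{t\le T\}$ that vanish for $t\le0$. It preserves nonnegativity and monotonicity in $t$. Its fixed point $u_\lambda$ has both properties and satisfies
$$
u_\lambda=G*\big(E_01_{\{t>0\}}-\min\{\lambda u_\lambda,1\}\big).
$$
Thus the $u_\lambda$ are uniformly bounded and equicontinuous for $t\le T$. Along a sequence $\lambda\to\infty$, they converge locally uniformly to some $u$, and $\min\{\lambda u_\lambda,1\}$ converges weakly-$*$ to some $\bar\chi$. These limits satisfy \eqref{e:cauchy}, and $u$ is nondecreasing in $t$. By Proposition \ref{p:equiv}, $u$ is a melting solution in $D$.

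Finally, $\theta=I^{1-\alpha}\partial_tu$ is a nonnegative locally integrable function that vanishes almost everywhere on $\{u=0\}$. Hence $\theta=(E-1)^+$ and $I^\alpha\theta=u$, and \eqref{e:cauchy} reads $E-E_0=\Delta I^\alpha\theta$.
\end{proof}

\begin{theorem}[Global smoothness for star-shaped data]\label{t:star}
Assume that $E_0(\kappa x)\le E_0(x)$ for all $\kappa\ge1$ and $x\in\R^d$. Then there are no singular points in $D=\R^d\setminus\supp E_0$. The free boundary in $(0,\infty)\times D$ is a $C^\infty$ hypersurface, and \eqref{e:law} holds at all of its points.
\end{theorem}

\begin{proof}
We may assume that $E_0$ does not vanish almost everywhere, so that $0\notin D$. The function $\kappa^{-2}u(\kappa^{2/\alpha}t,\kappa x)$ solves \eqref{e:cauchy} with datum $E_0(\kappa x)$. By Theorem \ref{t:existence} it is at most $u$. Therefore $s(\kappa x)\ge\kappa^{2/\alpha}s(x)$ for $x\in U$ and $\kappa\ge1$ close to $1$. Since $s(x)>0$, this excludes the inequality in Theorem \ref{t:singular} (i). Every point of $U$ is thus regular, and Theorem \ref{t:regular} applies.
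\end{proof}

\end{document}
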